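\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec

\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fh{\mathfrak{h}}
\def\fr{\mathfrak{r}}
\def\fF{\mathfrak{F}}
\def\cE{{\cal E}}
\def\cU{{\cal U}}
\def\cO{{\cal O}}
\def\cA{{\cal A}}
\def\cL{{\cal L}}
\def\C{\mathbb{C}}
\def\ad{\mathop{\rm ad}\nolimits}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}
\def\ip#1#2{\langle #1,#2\rangle}
\def\half{{\textstyle\frac{1}{2}}}
\def\pd{\partial}

\begin{document}

\title[Nonlocal conservation laws and symmetries of reduced gravity]
{All nonlocal conservation laws and symmetries of the Einstein equations
with two commuting Killing vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known hidden symmetries of the Einstein equations with two commuting
Killing vectors are shown to be complete.
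Every analytic system of finitely many pseudopotentials, of any differential
order, is obtained locally from the conformal factor and from finitely many
Taylor coefficients of the Belinski-Zakharov-Maison linear system.
It follows that the Geroch-Kinnersley-Chitre potentials and the conformal
factor account for all conservation laws that can be reached by adjoining
potentials, that all nonlocal symmetries are given by one residue formula,
and that every B\"acklund transformation is a rational dressing combined with
a M\"obius transformation of the spectral parameter.
The results hold for every coset model with a simple complexified symmetry
algebra, which includes Einstein-Maxwell theory, higher-dimensional gravity
and the bosonic sector of maximal supergravity.
\end{abstract}

\maketitle

\section{Introduction}

The vacuum Einstein equations have no local symmetries apart from scaling and
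diffeomorphisms \cite{AT}.
Much more structure appears when the metric has two commuting Killing vectors
and nonlocal variables are allowed.
There is then an infinite hierarchy of potentials, acted on by the Geroch group
\cite{Geroch,KC} and generated by a linear system with a spectral parameter
\cite{BZ,Maison,BM}.
There are also B\"acklund transformations \cite{Harrison,Neugebauer}
and further symmetries of Virasoro type \cite{HL,JN,LPP}.
Anco \cite{Anco} noted that the Geroch symmetries, when inserted into his
formula for scaling-invariant equations, give an infinite sequence of
nonlocal conservation laws.

These are all constructions, and they leave open whether anything has been
missed.
The question is harder than its local counterpart because the variables on which
a nonlocal symmetry or conservation law may depend are not given in advance.
Each conservation law defines a potential, the enlarged system can have new
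conservation laws, and there can also be nonlinear pseudopotentials \cite{WE}
whose equations involve derivatives of any order.
A full answer therefore requires a classification of all such systems,
which are called coverings \cite{KV}.

This classification is carried out here.
Every covering turns out to come from the linear system and the conformal
factor, and from this all conservation laws, symmetries and B\"acklund
transformations are determined.
No bound is assumed on the differential order or on the (finite) number of
nonlocal variables, and no polynomial form is assumed.
The proof rests on two observations.
First, the curvature of the target space is never a total derivative in a
characteristic direction, whatever pseudopotentials are adjoined.
This reduces every covering to first order and forces the relations of a
loop algebra.
Second, once the coverings are known, a symmetry or B\"acklund transformation
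must map the linear system to itself, and it must do so rationally in the
spectral parameter.

The results are stated in Sec.~\ref{results} and proved in Sec.~\ref{proofs}.
Sec.~\ref{examples} applies them to gravitational field equations,
and Sec.~\ref{conclude} compares them with earlier work.

\section{Classification Results}
\label{results}

Let $\fg$ be a complex simple Lie algebra with Killing form $\ip{\ }{\ }$,
let $G$ be a matrix group with this Lie algebra,
and let $\fg=\fk\oplus\fp$ be the splitting into the $\pm1$ eigenspaces of an
involution $\theta\neq1$.
The following facts are standard \cite{Helgason}:
$[\fp,\fp]=\fk$ and $[\fk,\fp]=\fp$;
$\fk$ acts semisimply on $\fg$ and contains nonzero semisimple elements;
$\fp$ has no nonzero $\fk$-invariant vector;
and every $\fk$-invariant symmetric bilinear form on $\fp$ is a multiple of
$\ip{\ }{\ }$.

The field is a function $V(x,y)\in G$, subject to gauge transformations
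$V\to V\rme^{k(x,y)}$ with $k\in\fk$.
Write $V^{-1}\rmd V=Q+p\,\rmd x+q\,\rmd y$, with $Q$ in $\fk$ and $p,q$ in $\fp$,
and let $D=\rmd x\,D_x+\rmd y\,D_y$ be the covariant derivative defined by $Q$.
In Weyl coordinates the field equation is $D_x(\rho q)+D_y(\rho p)=0$,
where $\rho=x-y$.
Combined with the identity $D_xq=D_yp$, it reads
\begin{equation}\label{field}
D_yp=D_xq=\frac{p-q}{2\rho}.
\end{equation}
Vacuum gravity is the case $\fg=\mathfrak{sl}_2$, $\fk=\mathfrak{so}_2$,
where \eref{field} is the Ernst equation.

The jet space $\cE$ of \eref{field} has the free coordinates $x,y,V$ and
$p_j=D_x^{j-1}p$, $q_j=D_y^{j-1}q$ for $j\geq1$.
Gauge transformations are generated by the vector fields $H_k$, $k\in\fk$, with
$H_kV=Vk$, $H_kp_j=-[k,p_j]$, $H_kq_j=-[k,q_j]$.
The operators $D_x,D_y$ are vector fields on $\cE$ satisfying
$D_xV=Vp$, $D_yV=Vq$ and
\begin{equation}\label{comm}
[D_x,D_y]=H_{[p,q]},\qquad [H_k,D_x]=[H_k,D_y]=0 .
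\end{equation}

All functions are holomorphic and depend on finitely many coordinates.
Real analytic objects are included by complexification.
All statements are local, in the sense that they hold on some open subset of
any given open set, and hence near every point of a dense open set.

{\bf Definition 2.1}:
A {\it covering} is obtained by adjoining to $\cE$ finitely many
pseudopotentials $z=(z^1,\ldots,z^m)$ with
\begin{equation}\label{covering}
D_xz=X,\qquad D_yz=Y,\qquad H_kz=0,
\end{equation}
where $X,Y$ are functions of $z$ and of the coordinates of $\cE$ such that
\eref{comm} still holds.
It is {\it irreducible} if every first integral, that is, every function killed
by $D_x$ and $D_y$, is locally constant.
It is a {\it quotient} of a second covering if there is a submersion from the
second to it that preserves the coordinates of $\cE$ and intertwines
$D_x,D_y,H_k$.

By the Frobenius theorem, any covering is locally a family of irreducible ones
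labelled by its first integrals, so it is enough to treat the irreducible case.

A {\it conservation law} on a covering is a gauge-invariant form
$\alpha=\alpha_x\rmd x+\alpha_y\rmd y$ with $D_y\alpha_x=D_x\alpha_y$.
It is {\it trivial} if $\alpha=DF$ for a gauge-invariant function $F$.
Adjoining a {\it potential} $u$ with $Du=\alpha$ gives a new covering.
A {\it symmetry} on a covering is a variation $\delta V=V\eta$,
where $\eta$ is a $\fp$-valued function with $H_k\eta=-[k,\eta]$ that solves
the linearized equation
\begin{equation}\label{lin}
\cL\eta=D_yD_x\eta+[[q,\eta],p]+\frac{D_y\eta-D_x\eta}{2\rho}=0 .
\end{equation}
It is not required to act on the pseudopotentials.
This is the weakest notion of nonlocal symmetry, called a shadow in \cite{KV}.

The known coverings come from the linear system and the conformal factor,
\begin{eqnarray}
D\Psi=\Psi A,\qquad A=\gamma p\,\rmd x+\gamma^{-1}q\,\rmd y,\qquad
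\gamma^2=\frac{w-y}{w-x},
\label{lax}\\
D\sigma=\rho\ip pp\,\rmd x-\rho\ip qq\,\rmd y .
\label{sigma}
\end{eqnarray}
Here $w$ is the constant spectral parameter, and
\begin{equation}\label{gamma}
\fl\quad
\pd_x\gamma=\frac{\gamma^3-\gamma}{2\rho},\qquad
\pd_y\gamma=\pd_x\gamma^{-1}=\frac{\gamma^{-1}-\gamma}{2\rho},\qquad
\pd_w\gamma=-\frac{(\gamma^2-1)^2}{2\rho\gamma}.
\end{equation}
Let $N\geq1$, and let $S=\{w_i\}$ be a finite subset of the Riemann sphere that
contains $\infty$ and avoids the values of $x,y$ under consideration.
Near each $w_i$ take the coordinate $t=w-w_i$ (or $t=1/w$ at $\infty$)
and a branch of $\gamma$, with $\gamma=1$ at $\infty$.
The {\it standard covering} $\cU_{S,N}$ is obtained by adjoining $\sigma$ and,
for each $i$, a solution $\Psi_i\in G(\C[t]/t^N)$ of \eref{lax} expanded at
$w_i$, where $H_k\Psi_i=\Psi_ik$ and $\Psi_\infty|_{t=0}=V$.
Gauge-invariant pseudopotentials are given by $\Psi_iV^{-1}$.
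The same covering without $\sigma$ is denoted $\cU^0_{S,N}$.
The coefficients of $\Psi_\infty V^{-1}$ are the Geroch-Kinnersley-Chitre
potentials, in the form used in \cite{BM}.

{\bf Theorem 2.2}:
Every irreducible covering of the field equation \eref{field} is a quotient of
a standard covering $\cU_{S,N}$.

{\bf Theorem 2.3}:
Every conservation law on $\cU_{S,N}$ becomes trivial on $\cU_{S,2N}$.
Modulo trivial ones, the conservation laws on $\cU_{S,N}$ form a space of
dimension $|S|N\dim\fg$.
In particular, if potentials are adjoined to \eref{field} any finite number of
times, then each of them is a function of the jet variables, $\sigma$,
and finitely many coefficients of $\Psi_\infty$.

Next, let $\epsilon(w)\in\fg$ and $v(w)\in\C$ be rational functions with poles
in $S$, and put $R=(w-x)\gamma$.
A subscript $\fp$ or $\fk$ will denote a component in $\fg=\fk\oplus\fp$.

{\bf Proposition 2.4}:
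For large $N$, a symmetry on $\cU_{S,N}$ is given by
\begin{equation}\label{formula}
\fl\quad
\eta_{\epsilon,v}=v(x)p+v(y)q
+\sum_{w_i\in S}\Res_{w_i}
\left(\Psi_i^{-1}\epsilon\Psi_i-v\Psi_i^{-1}\pd_w\Psi_i\right)_{\fp}
\frac{\rmd w}{R}.
\end{equation}

These are the Geroch and Virasoro symmetries, known in other forms from
\cite{HL,JN,LPP,Schwarz}.
The new result is that there are no others.

{\bf Theorem 2.5}:
Every symmetry on $\cU_{S,N}$ equals $\eta_{\epsilon,v}$ for exactly one pair of
rational functions $\epsilon,v$ with poles in $S$.
Hence formula \eref{formula} gives every symmetry on every irreducible covering.

Finally, consider a second model of the same kind, marked by primes.
A {\it B\"acklund transformation} is an identification of an irreducible
covering of $\cE$ with one of $\cE'$, both taken modulo gauge transformations,
that matches the planes spanned by the total derivatives \cite{KV}.
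It may change the independent variables.
Once a gauge is chosen for $V'$, the connection
$A'=Q'+\gamma'p'\rmd x'+\gamma'^{-1}q'\rmd y'$ becomes a form in
$\rmd x,\rmd y$ on the covering.

{\bf Theorem 2.6}:
For every B\"acklund transformation there is a M\"obius transformation $\mu$
such that $x=\mu(x')$ and $y=\mu(y')$, after interchanging $x',y'$ if necessary.
Moreover, on some $\cU_{S,N}$ there is a Lie algebra isomorphism
$\chi(\gamma):\fg\to\fg'$ with
\begin{equation}\label{dress}
D\chi=\chi\,\ad A(w)-\ad A'(w')\,\chi,\qquad w=\mu(w') .
\end{equation}
It is rational in $\gamma$, has poles only over $S$, and satisfies
$\chi(-\gamma)=\theta'\chi(\gamma)\theta$.
In particular, $(\fg,\theta)$ and $(\fg',\theta')$ are isomorphic.

Equation \eref{dress} says that, in the adjoint representation, the new
solution of the linear system is the old one multiplied by $\chi^{-1}$.
This is the dressing ansatz of Belinski and Zakharov \cite{BZ},
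with poles of any order.

\section{Proofs}
\label{proofs}

The interchange $x\leftrightarrow y$, $p\leftrightarrow q$,
$\gamma\leftrightarrow\gamma^{-1}$ preserves \eref{field} and \eref{lax},
so each statement below has a mirror image, which is used without comment.
A vector field on a covering is {\it vertical} if it kills all coordinates of
$\cE$.
For vector fields we write $\nabla_x=[D_x,\,\cdot\,]$ and
$\nabla_y=[D_y,\,\cdot\,]$.
The left-invariant field of a Lie algebra element $\zeta$ is denoted
$\ell_\zeta$.

Let $\Lambda\subset\fg[\gamma,\gamma^{-1}]$ be the twisted loop algebra,
with even coefficients in $\fk$ and odd coefficients in $\fp$.
Its positive and negative parts $\Lambda_\pm$ are generated by
$\gamma^{\pm1}\fp$.
At fixed $x,y$, Taylor expansion at the points of $S$ maps $\Lambda$ onto
$\fg_{S,N}=\bigoplus_{w_i\in S}\fg[t]/t^N$, with kernel $P\Lambda$, where
\begin{equation}\label{P}
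P=\prod_{w_i\in S}\left(\gamma^2-\gamma(w_i)^2\right)^N .
\end{equation}
A first integral on $\cU_{S,N}$ cannot depend on any $p_j,q_j$.
It is therefore killed by $\pd_x,\pd_y,\pd_\sigma$ and by
$\ell_{\gamma^{\pm1}a}$ for $a\in\fp$, so it is constant.
Thus $\cU_{S,N}$ and $\cU^0_{S,N}$ are irreducible.
Each $r\in\fg_{S,N}$ defines a vector field $\hat r$ by $\hat r\Psi=r\Psi$.
These fields commute with $D_x,D_y,H_k$, and
$[\hat r,\hat r']=-\widehat{[r,r']}$.

\subsection{Characteristic integrals}

{\bf Lemma 3.1}:
On any covering with $m$ pseudopotentials, at most $m+1$ functionally
independent functions are killed by $D_y$.
Moreover, if a function $f$ and a $\fk^*$-valued function $\omega$ satisfy
\begin{equation}
D_y\omega=0,\qquad D_yf=\omega([p,q]),
\end{equation}
then $\omega=0$.

To prove this, adjoin variables $\kappa_0,\kappa_1,\ldots\in\fk$,
on which $H_k$ acts trivially, and put
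\begin{equation}
\fl\quad
\hat D_x=D_x+H_{\kappa_0}+\sum_{j\geq0}\kappa_{j+1}\cdot\frac{\pd}{\pd\kappa_j},
\qquad
\hat D_y=D_y+\sum_{j\geq0}(\hat D_x^j[p,q])\cdot\frac{\pd}{\pd\kappa_j}.
\end{equation}
These are the ordinary total derivatives in the gauge $Q=\kappa_0\rmd x$,
and they commute by \eref{comm}.

We first change coordinates by solving the linear system at the branch point
$w=x$.
Let $\lambda=(w-x)^{1/2}$ be a formal variable, so that
$\hat D_x\lambda=-1/(2\lambda)$, $\hat D_y\lambda=0$ and
$\gamma=(\rho+\lambda^2)^{1/2}/\lambda$.
For $\Phi=\exp\sum_{n\geq1}\lambda^n\phi_n$, consider the equation
$\Phi^{-1}\hat D_x\Phi=\kappa_0+\gamma p$.
Its coefficient of $\lambda^{n-2}$ determines $\phi_n$ recursively:
\begin{equation}
\phi_1=-2\rho^{1/2}p,\qquad \phi_2=-\kappa_0,\qquad
\phi_n=\frac2n\hat D_x\phi_{n-2}+\cdots .
\end{equation}
Here $\phi_n$ lies in $\fp$ for odd $n$ and in $\fk$ for even $n$.
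It is a nonzero multiple of the $n$th member of the list
$p_1,\kappa_0,p_2,\kappa_1,\ldots$, plus a function of $\rho$ and the earlier
members.
So the $\phi_n$ can replace the $p_j,\kappa_j$ as coordinates.

The connection $(\kappa_0+\gamma p)\rmd x+\gamma^{-1}q\,\rmd y$ is flat,
by \eref{field} and \eref{gamma}.
Hence $\hat D_x$ kills the series
$(\hat D_y\Phi-\Phi\gamma^{-1}q)\Phi^{-1}$, which is $O(\lambda)$.
A lowest term $E\lambda^n$ of this series would contribute
$-\half nE\lambda^{n-2}$, so the series vanishes.
Apart from its $z$-components, $\hat D_y$ is therefore
\begin{equation}\label{Dyhat}
\pd_y+\ell^V_q+\ell^\Phi_{\gamma^{-1}q}
+\sum_{j\geq1}q_{j+1}\cdot\frac{\pd}{\pd q_j},
\end{equation}
where the superscript shows the variable acted on.

Now take finitely many functions killed by $\hat D_y$.
Consider the vector fields that kill them all and whose components, other than
those along $z$, are independent of $z$.
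Dropping the $z$-components gives a Lie algebra closed under multiplication by
functions.
It contains \eref{Dyhat} and all fields along the $q_j$ with $j$ large.
Brackets with \eref{Dyhat} give all $\pd/\pd q_j$, and then
$\ell^V_a+\ell^\Phi_{\gamma^{-1}a}$ for $a\in\fp$, and so also $\pd_y$.
Brackets with $\pd_y$ give $\ell^\Phi_\zeta$ for
$\zeta=\lambda(\rho+\lambda^2)^{-j-1/2}a$, $j\geq1$.
Modulo any power of $\lambda$, these $\zeta$ span all odd $\fp$-valued series.
Since $[\fp,\fp]=\fk$, the Lie algebra spans every coordinate direction except
$x$, on any finite set of coordinates.
Hence at most $m+1$ of the given functions are independent.
This proves the first assertion, for $\hat D_y$ and so for $D_y$.

For the second assertion, note that $\hat D_y$ kills $I=f-\omega(\kappa_0)$
and hence every $\hat D_x^jI$.
But $\hat D_x^jI+\omega(\kappa_j)$ involves no $\kappa_i$ with $i\geq j$.
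If $\omega\neq0$, these would be infinitely many independent functions,
which is impossible.

{\bf Lemma 3.2}:
(i) A function killed by $D_y$ is gauge invariant.
On an irreducible covering it is a function of $x$.
(ii) The second assertion of Lemma~3.1 holds for vertical vector fields,
with $\nabla_y$ in place of $D_y$.
A vertical field killed by $\nabla_y$ commutes with all $H_k$.
(iii) On an irreducible covering, a vertical field $c$ with $\nabla_yc=0$ is a
finite sum $\sum a_\alpha(x)c_\alpha$, where the $c_\alpha$ commute with
$D_x,D_y,H_k$.
Each $c_\alpha$ is a combination of the $\nabla_x^jc$ with coefficients
depending on $x$.

Indeed, if $D_yf=0$ then $D_yH_kf=0$ and $D_y(D_xf)=-H_{[p,q]}f$,
so $H_kf=0$ by Lemma~3.1.
Then $D_y$ kills $x,f,D_xf,\ldots$, of which only finitely many are independent.
Unless $f$ is a function of $x$, this gives an ODE
$D_x^nf=F(x,f,\ldots,D_x^{n-1}f)$, $n\geq1$, with independent arguments.
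Its first integrals are nonconstant first integrals of the covering.
This proves (i).

For (ii), adjoin variables $\pi$ with $D_x\pi=-\pi\,\pd X/\pd z$ and
$D_y\pi=-\pi\,\pd Y/\pd z$.
The result is again a covering.
A vertical field $c$ corresponds to the function $\pi\cdot c$ on it,
and brackets with $D_x,D_y,H_k$ correspond to derivatives of this function.

For (iii), all $\nabla_x^jc$ are killed by $\nabla_y$, by (ii) and \eref{comm}.
Let $\nabla_x^nc$ be the first of them that is pointwise dependent on its
predecessors.
The coefficients in this relation are killed by $D_y$, so they are functions of
$x$.
Solving the resulting linear ODE gives the $c_\alpha$.

\subsection{Reduction to first order}

{\bf Proposition 3.3}:
In an irreducible covering the pseudopotentials can be chosen so that
\begin{equation}\label{normal}
X=X_0+X_1(p)+\rho\ip pp\,c,\qquad Y=Y_0+Y_1(q)+\rho\ip qq\,\bar c .
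\end{equation}
Here $X_1,Y_1$ are linear, all coefficients depend only on $x,y,V,z$,
and $c,\bar c$ are vertical fields with $\nabla_yc=\nabla_x\bar c=0$.

The proof uses canonical lifts of the coordinate derivatives.
On $\cE$, let $\pd_j(a)$ be the derivative with respect to $p_j$ in the
direction $a\in\fp$.
The argument $a$ may also be a function, by linearity.
By \eref{comm},
\begin{equation}\label{rec}
D_yp_{j+1}=D_xD_yp_j+[[p,q],p_j].
\end{equation}
So $D_yp_j$ depends only on $\rho,q,p_1,\ldots,p_j$, and it is affine in $q$.
Let $M_{ij}=\pd(D_yp_i)/\pd p_j$.
Then on $\cE$
\begin{eqnarray}
[\pd_j(a),D_x]=\pd_{j-1}(a)\qquad(j\geq2),
\label{xrel}\\
{[\pd_j(a),D_y]}=\sum_{i\geq j}\pd_i(M_{ij}a),\qquad
[H_k,\pd_j(a)]=\pd_j([k,a]),
\label{yrel}
\end{eqnarray}
and induction with \eref{rec} gives
\begin{equation}\label{M}
M_{jj}=\frac1{2\rho},\qquad
M_{j+1,j}=(j+\half)\ad[p,q]+\Sigma(p,q)+m_j(\rho).
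\end{equation}
Here $m_j$ is a scalar, and $\Sigma(p,q)a=\half([[a,q],p]+[[a,p],q])$ is
symmetric in $p,q$.

For large $j$, relations \eref{xrel} and \eref{yrel} hold on the covering,
with $\pd_j(a)z=0$.
For smaller $j\geq1$, use \eref{xrel} downwards to {\it define} a lift of
$\pd_j(a)$ to the covering.
The relation with $H_k$ clearly persists.
For $j\geq2$ the Jacobi identity gives
\begin{equation}\label{jacobi}
[\pd_{j-1}(a),D_y]=[[\pd_j(a),D_y],D_x]-\pd_j([[p,q],a]).
\end{equation}
So, by downward induction, $[\pd_j(a),D_y]$ is a combination of the lifts
$\pd_i$ with $i\geq j$.
The coefficients are fixed by projection to $\cE$.
Thus \eref{yrel} holds on the covering for all $j\geq1$.

Go one step further and define $\pd_0(a)=[\pd_1(a),D_x]$.
Its projection to $\cE$ has coefficients independent of all $p_j$.
Identity \eref{jacobi} holds for $j=1$ with the extra term $H_{[a,q]}$.
Hence \eref{yrel} and \eref{M} hold for $j=0$, for suitable $M_{i0}$,
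except that $H_{[a,q]}$ must be added to $[\pd_0(a),D_y]$.

Let $\bar\pd_j$ be the mirror lifts of the derivatives with respect to $q_j$.
For $i,j\geq1$, the field $\Theta_{ij}(a,b)=[\pd_i(a),\bar\pd_j(b)]$ is vertical,
and it vanishes if $i$ or $j$ is large.
For $j\geq2$,
\begin{equation}
-\nabla_y\Theta_{ij}(a,b)
=\sum_l\Theta_{lj}(M_{li}a,b)+\Theta_{i,j-1}(a,b).
\end{equation}
Downward induction on $j$ shows that all $\Theta_{ij}$ vanish.

Similarly, for $i\geq0$ and $j\geq1$, the field
$\Omega_{ij}(a,b)=[\pd_i(a),\pd_j(b)]$ is vertical and vanishes if $i$ or $j$ is
large.
It satisfies
\begin{eqnarray}
-\nabla_x\Omega_{ij}=\Omega_{i-1,j}+\Omega_{i,j-1}\qquad(i\geq1,\ j\geq2),
\label{Ox}\\
-\nabla_y\Omega_{ij}(a,b)=\sum_{l\geq i}\Omega_{lj}(M_{li}a,b)
+\sum_{l\geq j}\Omega_{il}(a,M_{lj}b).
\label{Oy}
\end{eqnarray}
In deriving \eref{Oy}, the remaining terms form a combination of the $\pd_l$
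with $l\geq1$.
This combination must be vertical, so it is zero.

Let $n$ be the largest value of $i+j$ with $\Omega_{ij}\neq0$, if there is one.
For $i+j=n$, \eref{Oy} gives $\nabla_y(\Omega_{ij}/\rho)=0$.
By Lemma~3.2(ii) this field commutes with $H_k$, which means
\begin{equation}\label{inv}
\Omega_{ij}([k,a],b)+\Omega_{ij}(a,[k,b])=0 .
\end{equation}
Suppose $n\geq2$.
By \eref{Ox} with $i+j=n+1$, the $\Omega_{ij}$ with $i+j=n$ agree up to
alternating signs.
So $W=\Omega_{1,n-1}/\rho=-\Omega_{0n}/\rho$ is nonzero.
Now \eref{Oy} gives
\begin{equation}
-\nabla_y\left(\Omega_{0,n-1}(a,b)/\rho\right)
=W(M_{10}a,b)-W(a,M_{n,n-1}b).
\end{equation}
Insert \eref{M} on the right.
The terms with $\Sigma$ and $m_j$ are $\nabla_y$-derivatives, because
$\nabla_yW=0$, $\Sigma(p,q)=-D_y(\rho\,\Sigma(p,p))$, and $m_j$ depends only on
$\rho$.
By \eref{inv}, the other terms add up to $n\,W([[p,q],a],b)$.
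Lemma~3.2(ii) then gives $W([k,a],b)=0$ for all $k$, and so $W=0$.
This contradiction shows that only $\Omega_{01}$ can be nonzero.

Consequently the lifts $\pd_j,\bar\pd_j$ with $j\geq1$ all commute,
and together with the $H_k$ they span an involutive distribution.
Choose new pseudopotentials $z$ that are killed by this distribution.
Then \eref{xrel} and the mirror of \eref{yrel} show that $X$ depends only on
$x,y,V,z,p$.
Its second derivative in $p$ is $-\Omega_{01}(a,b)z$, which is symmetric in
$a,b$.
By \eref{inv}, $\Omega_{01}(a,b)=-2\rho\ip ab\,c$ with $\nabla_yc=0$.

Finally, a vertical field that commutes with $D_x,D_y$ commutes with all the
lifts, since it does so for large $j$.
By Lemma~3.2(iii), $c$ is therefore independent of the $p_j,q_j$.
This proves \eref{normal}.

\subsection{The loop algebra}

Call a covering {\it affine} if it has the form \eref{normal} with $c=\bar c=0$.

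{\bf Proposition 3.4}:
An irreducible affine covering is a quotient of some $\cU^0_{S,N}$.

Let $B$ be the space with coordinates $x,y,V,z$.
On functions on $B$ we have $D_x=T_x+e(p)$ and $D_y=T_y+f(q)$,
where $T_x,T_y,e(a),f(a)$ are vector fields on $B$.
Separating the powers of $p,q$ in \eref{comm} gives
\begin{eqnarray}
\fl\quad
[e(a),f(b)]=H_{[a,b]},\qquad [H_k,e(a)]=e([k,a]),\qquad [H_k,f(a)]=f([k,a]),
\label{local}\\
\fl\quad
[T_y,e(a)]=[T_x,f(a)]=\frac{f(a)-e(a)}{2\rho},
\label{drift}
\end{eqnarray}
and shows that $T_x,T_y$ commute with each other and with $H_k$.
The proof now has four steps.

{\it Relations.}
The Lie algebra generated by $\fk$ and two copies of $\fp$, subject to
\eref{local}, is the graded algebra $\tilde\Lambda=\fF_-\oplus\fk\oplus\fF_+$,
where $\fF_\pm$ are free on $\fp$ \cite{Kac68}.
Let $\tau$ be its action on $B$.
There is a surjection $\tilde\Lambda\to\Lambda$ with $e(a)\mapsto\gamma a$ and
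$f(a)\mapsto\gamma^{-1}a$, whose kernel is a graded ideal
$\fr=\bigoplus_{|n|\geq2}\fr_n$.
The action of $\tau$ on $V$ is given by evaluation at $\gamma=1$,
so $\tau(\fr)$ is vertical.
We claim that $\tau(\fr)=0$.

Let $\vartheta:\fF_+\to\tilde\Lambda$ be the derivation with
$\vartheta e(a)=f(a)$.
It induces $\gamma^{-1}\pd_\gamma$ on $\Lambda_+$,
so $\vartheta\fr_n\subset\fr_{n-2}$.
Let $n\geq2$, assume that $\tau$ kills $\fr_j$ for $0\leq j<n$,
and take $r\in\fr_n$.
Then $[f(a),\tau(r)]=0$, and \eref{drift} gives
\begin{equation}
[T_y,\tau(r)]=\frac{\tau(\vartheta r)-n\tau(r)}{2\rho}=-\frac n{2\rho}\tau(r).
\end{equation}
Thus $\nabla_y(\rho^{-n/2}\tau(r))=0$, and Lemma~3.2(ii) gives
$\tau([k,r])=0$.
So on $\fr_n$ the map $\tau$ factors through the $\fk$-coinvariants of
$\fr_+/[\fF_+,\fr_+]$, where $\fr_+=\fr\cap\fF_+$.
By Hopf's formula this quotient is the homology $H_2(\Lambda_+)$.

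These coinvariants vanish.
Indeed, $\Lambda$ is the derived algebra of an affine Kac-Moody algebra modulo
its centre, and $\Lambda_+$ is the nilradical of a standard parabolic subalgebra
whose finite-dimensional Levi factor acts through $\fk$ and the grading
\cite[Ch.~8]{Kac}.
The Garland-Lepowsky theorem \cite{GL} states that $H_2(\Lambda_+)$ is a direct
sum of irreducible modules of the Levi factor with lowest weights
$\varrho-s\varrho\neq0$, where $\varrho$ is the Weyl vector and $s$ runs over
certain Weyl group elements of length two.
On a summand that is trivial under $\fk$, this weight would be a multiple
$j\delta\neq0$ of the null root.
That is impossible, because
$|\varrho-j\delta|^2=|\varrho|^2-2j(\varrho,\delta)\neq|\varrho|^2$.

By induction and the mirror argument, $\tau(\fr)=0$.
So $\tau$ is an action of $\Lambda$.

{\it Dependence on $x$ and $y$.}
Extend $\tau$ linearly over functions of $x,y$, and let $\pd_x,\pd_y$ act on
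$\gamma$ by \eref{gamma}.
We claim that
\begin{equation}\label{flat}
[T_x,\tau(\zeta)]=\tau(\pd_x\zeta),\qquad [T_y,\tau(\zeta)]=\tau(\pd_y\zeta).
\end{equation}
Let $\Delta_x(\zeta),\Delta_y(\zeta)$ be the left sides minus the right sides.
They are vertical, since $\pd_x\gamma$ and $\pd_y\gamma$ vanish at $\gamma=1$.
They are linear over functions of $x,y$ and satisfy
$\Delta([\zeta,\zeta'])=[\Delta(\zeta),\tau(\zeta')]+[\tau(\zeta),\Delta(\zeta')]$.
By \eref{drift}, $\Delta_x$ vanishes on $\Lambda_-\oplus\fk$ and $\Delta_y$
vanishes on $\fk\oplus\Lambda_+$.
It follows that $[f(b),\Delta_x(\gamma a)]=\Delta_x([b,a])=0$ and
\begin{equation}
[T_y,\Delta_x(\gamma a)]=\Delta_x((\pd_y\gamma)a)
=-\frac1{2\rho}\Delta_x(\gamma a).
\end{equation}
So $\nabla_y$ kills $\rho^{-1/2}\Delta_x(\gamma a)$, and Lemma~3.2(ii) gives
$\Delta_x(\gamma[k,a])=0$.
Hence $\Delta_x$ vanishes on all generators of $\Lambda$.
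The same holds for $\Delta_y$, which proves \eref{flat}.

{\it Finite dimensionality.}
By \eref{flat}, the fields $T_x,T_y,\tau(\Lambda)$ span an involutive
distribution, whose invariants are first integrals.
So near a generic point $b_0$, the algebra $\Lambda$ acts transitively on the
slice $B_0$ through $b_0$ on which $x,y$ are constant.
The isotropy algebra $\fh$ of $b_0$ has finite codimension.
We show that it contains a nonzero ideal of $\Lambda$.

Let $J=\C[\gamma^2,\gamma^{-2}]$, and choose a nonzero semisimple $k\in\fk$.
The eigenspaces $\Lambda^\nu$ of $\ad k$ are finitely generated $J$-modules.
The elements of $J$ that preserve every $\fh\cap\Lambda^\nu$ with $\nu\neq0$
form a subalgebra $J'$.
It contains every $\phi\in J$ with $\phi k\in\fh$, so it has finite codimension.
Hence the $J'$-module $J/J'$ is annihilated by some nonzero $\phi\in J'$,
that is, $\phi J\subset J'$.
The $J$-module generated by $\fh\cap\Lambda^\nu$ has finite codimension in
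$\Lambda^\nu$.
So there is a nonzero $\psi\in J$ with $\psi\Lambda^\nu\subset\fh$ for all
$\nu\neq0$.
Since $\fg$ is simple, $\Lambda$ is spanned by the $\Lambda^\nu$ and
$[\Lambda^\nu,\Lambda^{-\nu}]$ with $\nu\neq0$.
Therefore $\psi^2\Lambda\subset\fh$.

An ideal contained in an isotropy algebra of a transitive analytic action acts
trivially.
Choose $S,N$ so that $\psi^2$ divides the polynomial \eref{P} in $J$ at $b_0$.
Then the action on $B_0$ factors through $\fg_{S,N}$.

{\it The quotient map.}
Integrate this to a local right action of the corresponding group.
Take a group element $\Psi^0$ with the same $V$ as $b_0$, and map
$\Psi^0g\mapsto b_0\cdot g$.
This is a submersion that preserves $V$ and sends $\ell_\zeta$ to $\tau(\zeta)$.
Extend it to nearby $x,y$ by requiring that it send $\pd_x,\pd_y$ to $T_x,T_y$.
Relations \eref{flat} hold on both sides, and they determine the Taylor series of
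$\ell_\zeta$ and $\tau(\zeta)$ in $x,y$.
So the extended map still sends $\ell_\zeta$ to $\tau(\zeta)$.
It therefore intertwines $D_x,D_y,H_k$, which proves Proposition~3.4.

\subsection{Coverings and conservation laws}

Two remarks will be needed.
First, suppose that adjoining a potential $u$ of $\alpha$ to an irreducible
covering creates a first integral.
This integral depends on $u$, and setting it equal to a constant and solving for
$u$ shows that $\alpha$ is trivial.

Second, suppose that a covering obtained by adjoining variables to $\cU_{S,N}$
is a quotient of $\cU_{S_1,N_1}$.
We may take $S_1\supset S$ and $N_1\geq N$.
The ratio of two solutions of \eref{lax} is a first integral, and so is the
difference of two solutions of \eref{sigma}.
After a constant left translation of $\Psi$ and a shift of $\sigma$,
the induced map $\cU_{S_1,N_1}\to\cU_{S,N}$ is therefore the natural projection.
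The same holds for $\cU^0$.

{\it Proof of Theorem 2.2.}
Put the covering in the form \eref{normal}, and expand $c,\bar c$ by
Lemma~3.2(iii).
The resulting fields $c_\alpha,\bar c_\alpha$ commute with all the lifts,
hence with $c$ and $\bar c$, and hence with one another.
A basis of their linear span is pointwise independent, since the coefficients of
a minimal linear relation would be first integrals.
So we can split $z=(z',u)$ in such a way that this basis consists of the fields
$\pd/\pd u^\alpha$.

Then $X,Y$ are independent of $u$, and $z'$ alone defines an irreducible affine
covering.
By Proposition~3.4 it is a quotient of some $\cU^0_{S,N}$.
Each $Du^\alpha$ pulls back to a conservation law on $\cU^0_{S,N}$ of the form
\begin{equation}
\alpha=a(x)\rho\ip pp\,\rmd x+b(y)\rho\ip qq\,\rmd y+\alpha_0 .
\end{equation}
Here $\alpha_0$ is affine, meaning that its components are affine in $p$ and $q$
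respectively, with coefficients depending on $x,y,\Psi$.

Each $\hat r\alpha$ is an affine conservation law.
By Proposition~3.4 and the two remarks, we can enlarge $S,N$ so that
$\hat r\alpha=DF_r$ for all $r\in\fg_{S,N}$, with $F_r(x,y,\Psi)$ linear in $r$.
The expression $\hat rF_{r'}-\hat r'F_r+F_{[r,r']}$ is a first integral,
so it is a constant 2-cocycle of $\fg_{S,N}$.
For a commutative unital algebra $C$, the space $H^2(\fg\otimes C,\C)$ is dual to
$\Omega^1_C/\rmd C$ \cite{Kassel}.
This is zero when $C$ is a product of algebras $\C[t]/t^N$.
So constants can be added to the $F_r$ to make the cocycle vanish,
and then $F_r=\hat rF$ for a function $F(x,y,\Psi)$.

The form $\beta=\alpha-DF$ is independent of $\Psi$, and
$D_x\beta_y-D_y\beta_x=-H_{[p,q]}F$.
Since $D_x(\rho\ip qq)=-D_y(\rho\ip pp)=\ip pq$, the part of this equation that
is bilinear in $p,q$ reads
\begin{equation}
(a(x)+b(y))\ip pq=-H_{[p,q]}F .
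\end{equation}
The left side is symmetric and the right side is skew, so both vanish.
Thus $a=-b$ is constant, and $F$ and $\beta$ are gauge invariant.
As $\fp$ has no invariant vectors, $\beta$ has no terms linear in $p$ or $q$.
So $\beta-a\,D\sigma$ is a closed form in $x,y$ alone, and $\alpha$ is trivial on
$\cU_{S,N}$.

Hence each $u^\alpha$ is a function of $x,y,\Psi,\sigma$.
This defines a map from $\cU_{S,N}$ to the given covering that intertwines
$D_x,D_y,H_k$.
It also intertwines the vector fields occurring as coefficients of the powers of
$p,q$ in $D_x,D_y$.
By irreducibility, these fields and their brackets span the tangent space of
$(x,y,V,z)$ at generic points.
So the map is a submersion, as required.

{\it Proof of Theorem 2.3.}
Let $\alpha$ be a conservation law on $\cU_{S,N}$.
By Theorem~2.2 and the two remarks, $\alpha=DF$ on some $\cU_{S_1,N_1}$ with
$S_1\supset S$ and $N_1\geq2N$.
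Let $\fa$ be the kernel of $\fg_{S_1,N_1}\to\fg_{S,N}$.
For $r\in\fa$, the function $\hat rF$ is a first integral and hence constant.
So $r\mapsto\hat rF$ is a linear form vanishing on $[\fa,\fa]$,
which is the kernel of $\fg_{S_1,N_1}\to\fg_{S,2N}$.
Thus $F$ is a function on $\cU_{S,2N}$.

The linear form is zero exactly when $\alpha$ is trivial on $\cU_{S,N}$.
Moreover, every linear form on $\fa/[\fa,\fa]$ occurs.
To see this, choose gauge-invariant coordinates on the fibres of
$\cU_{S,2N}\to\cU_{S,N}$ in which the commuting fields $\hat r$ are translations.
Their total differentials are conservation laws on $\cU_{S,N}$.
Since $\dim\fa/[\fa,\fa]=|S|N\dim\fg$, the count follows.
The last assertion of the theorem follows by induction, with $S=\{\infty\}$.

\subsection{Symmetries}

{\it Proof of Proposition 2.4.}
The series $\xi=\Psi^{-1}\epsilon\Psi-v\Psi^{-1}\pd_w\Psi$ satisfies
$D\xi+[A,\xi]=-v\,\pd_wA$.
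Put $u=\xi_\fp/R$, $\nu=1/(w-x)$ and $\bar\nu=1/(w-y)$,
so that $\nu-\bar\nu=\rho\nu\bar\nu$.
Then $D_y\xi_\fk=-[q,u]/\nu$ and
\begin{eqnarray}
D_xu=\half\nu u-\nu[p,\xi_\fk]+\half v\nu(\nu-\bar\nu)p,\nonumber\\
D_yu=\half\bar\nu u-\bar\nu[q,\xi_\fk]-\half v\bar\nu(\nu-\bar\nu)q .
\end{eqnarray}
Substitution into \eref{lin}, using \eref{field} and \eref{rec}, gives
\begin{equation}
\cL u=-\half v\nu\bar\nu(\bar\nu p+\nu q)=v\,\cL(\nu p+\bar\nu q).
\end{equation}
So $\cL$ kills $u-v(\nu p+\bar\nu q)$.
The sum of the residues of this expression over $S$ is \eref{formula}.

The converse needs a lemma that forces rational dependence on $w$.
Let $\cO$ be the ring of functions on an open subset of $\cU_{S,N}$,
and put $\Lambda_\cO=\Lambda\otimes\cO$.
Consider pairs $(Z,\zeta)$, where $Z$ is a vector field and
$\zeta\in\Lambda_\cO$, with the bracket
\begin{equation}\label{bracket}
[(Z_1,\zeta_1),(Z_2,\zeta_2)]
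=([Z_1,Z_2],\,Z_1\zeta_2-Z_2\zeta_1+[\zeta_1,\zeta_2]).
\end{equation}
Here vector fields act on $\gamma$ at fixed $w$.

{\bf Lemma 3.5}:
Let $\cA$ be an $\cO$-module of pairs that is closed under \eref{bracket}.
Suppose it contains $(D_x,\gamma p)$, $(D_y,\gamma^{-1}q)$, and every $(Z,0)$
for which $Z$ has components only along the $p_j,q_j$ with $j$ above some fixed
bound.
Then $\cA$ contains $(0,P\gamma a)$ and $(0,P\gamma^3a)$ for all $a\in\fp$.

Indeed, by \eref{xrel} and its mirror, $\cA$ contains $(Z,0)$ for every $Z$ with
components only along the $p_j,q_j$.
The bracket of $(\pd_1(a),0)$ with $(D_x,\gamma p)$ then shows that $\cA$
contains $(\ell_{\gamma a}+2\rho\ip ap\pd_\sigma,\gamma a)$.
A further bracket with $(\pd_1(b),0)$ gives $(\pd_\sigma,0)$.
So $\cA$ contains $(\ell_{\gamma a},\gamma a)$, and hence $(\ell_\zeta,\zeta)$ for
all $\zeta\in\Lambda_+\otimes\cO$.
Finally, $\ell_\zeta=0$ when $P$ divides $\zeta$.

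{\it Proof of Theorem 2.5.}
Let $\eta$ be a symmetry on $\cU_{S,N}$.
The corresponding variation of the connection is
\begin{equation}
\dot A=([p,\eta]+\gamma D_x\eta)\rmd x+([q,\eta]+\gamma^{-1}D_y\eta)\rmd y .
\end{equation}
We first show that, for each large $w\notin S$, there are a constant $v_w$ and a
$\fg$-valued function $\xi_w$ on $\cU_{S,N}$ with
\begin{equation}\label{rigid}
D\xi_w+[A,\xi_w]+v_w\,\pd_wA=\dot A .
\end{equation}

Let $\Psi$ be the solution of \eref{lax} at the additional point $w$.
From \eref{field}, \eref{comm} and \eref{gamma},
\begin{equation}
D_x(\Psi\dot A_y\Psi^{-1})-D_y(\Psi\dot A_x\Psi^{-1})
=(\gamma^{-1}-\gamma)\Psi(\cL\eta)\Psi^{-1}=0 .
\end{equation}
By Theorem~2.3, $\Psi\dot A\Psi^{-1}=DF$ on $\cU_{S\cup\{w\},2N}$.
Let $r=r_0+r_1t+\cdots$ lie in the summand $\fg[t]/t^{2N}$ belonging to $w$.
Then $C(r)=\hat rF-[r_0,F]$ is a first integral, so it is a constant element of
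$\fg$, and it satisfies $C([r,r'])=[r_0,C(r')]-[r_0',C(r)]$.
By Whitehead's lemma we can add a constant to $F$ so that $C$ vanishes on $\fg$.
Then $C$ is $\fg$-equivariant and vanishes on $t^2\fg[t]$.
By Schur's lemma, $C(r)=v_wr_1$ for a number $v_w$.

It follows that $\xi_w=\Psi^{-1}F\Psi-v_w\Psi^{-1}\pd_w\Psi$ is killed by all
these $\hat r$, and it satisfies \eref{rigid}.
For $r$ in the kernel of $\fg_{S,2N}\to\fg_{S,N}$, the function $\hat rF$ is
constant, and $\hat r\xi_w=\Psi^{-1}(\hat rF)\Psi$ is independent of $\Psi$.
Since $\fg$ has no centre, $\hat r\xi_w=0$.
So $\xi_w$ is a function on $\cU_{S,N}$, as claimed.

The order and domain of $\xi_w$ might depend on $w$.
But there are uncountably many $w$, and the topology has a countable base.
So infinitely many of the $\xi_w$ have a common order and domain,
and we keep only these.
Let $\cA$ consist of the pairs $(Z,\zeta)$ for which there is
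$\beta\in\Lambda_\cO$ such that
\begin{equation}
Z\xi_w+[\zeta,\xi_w]+v_w\,\pd_w\zeta=\beta
\end{equation}
for all these $w$, with $\gamma$ evaluated at $w$.
Commuting two such equations shows that $\cA$ is closed under \eref{bracket}.
So Lemma~3.5 applies, and for each $a\in\fp$ it gives
$\beta_1,\beta_3\in\Lambda_\cO$ with
\begin{equation}\label{alg}
[P\gamma^ja,\xi_w]+v_w\,\pd_w(P\gamma^j)\,a=\beta_j,\qquad j=1,3 .
\end{equation}

Eliminating $\xi_w$ gives
$v_wP\gamma\,\pd_w(\gamma^2)\,a=\beta_3-\gamma^2\beta_1$.
Here $\pd_w(\gamma^2)=-(\gamma^2-1)^2/\rho$, and $\gamma^2-1$ divides $P$.
Thus $v_w=v(w)$ for a rational function $v$ with poles in $S\cup\{x,y\}$.
As $v$ does not depend on the point of $\cU_{S,N}$, its poles lie in $S$.
The centralizer of $\fp$ in $\fg$ is zero, so \eref{alg} now shows that the
$\xi_w$ are the values of one element $\xi\in\Lambda_\cO[1/P]$.
Equation \eref{rigid} for $\xi$ and $v$ is rational in $\gamma$ and holds for
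infinitely many values of $\gamma$, so it holds identically.

It remains to examine the poles of $\xi$.
At $w=x$, where $\gamma=\infty$, a leading term $\xi_n\gamma^n$ with $n\geq1$
contributes $n\xi_n\gamma^{n+2}/(2\rho)$ to $D_x\xi$.
In the $\rmd x$-component of \eref{rigid}, this can only be cancelled by the term
$-v(x)\gamma^3p/(2\rho)$ of $v\,\pd_wA$.
Hence $\xi=v(x)\gamma p+O(1)$ at $w=x$.
Likewise $\xi=v(y)\gamma^{-1}q+O(1)$ at $w=y$.

At $w_i\in S$, form the Laurent series
$F_i=\Psi_i\xi\Psi_i^{-1}+v(\pd_w\Psi_i)\Psi_i^{-1}$,
using as many coefficients of $\Psi_i$ as are needed.
By \eref{rigid}, $DF_i=\Psi_i\dot A\Psi_i^{-1}$.
This has no pole, and its value at $w=\infty$ is $D(V\eta V^{-1})$.
So the polar parts of the $F_i$ are constant, and so is the $t^0$-coefficient of
$F_\infty-V\eta V^{-1}$.
Let $\epsilon(w)$ be the rational function with these polar parts and this
$t^0$-coefficient at infinity.
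Then
\begin{equation}
\xi-\left(\Psi_i^{-1}\epsilon\Psi_i-v\Psi_i^{-1}\pd_w\Psi_i\right)
\end{equation}
is regular at each $w_i$, and it has the value $\eta$ at $\infty$.

Both $\xi_\fp$ and $R$ are odd in $\gamma$, so $\xi_\fp\,\rmd w/R$ is a rational
1-form in $w$.
Its residues at $w=x$ and $w=y$ are $v(x)p$ and $v(y)q$.
Its residues over $S$ add up to the sum in \eref{formula} minus $\eta$,
because $\rmd w/R$ has a simple pole with residue $-1$ at infinity.
The residue theorem now gives $\eta=\eta_{\epsilon,v}$.

For uniqueness, suppose $\eta_{\epsilon,v}=0$.
The coefficient of $p$ gives $v=0$.
If $\epsilon\neq0$, then $\epsilon\,\rmd w/R$ has a pole of some order $n\geq1$
at some $w_i$.
Let $\epsilon_0\neq0$ be the leading coefficient of $\epsilon$ there.
Applying $\hat r$ with $r=t^{n-1}r_0$ gives
$(g^{-1}[\epsilon_0,r_0]g)_\fp=0$ for all $r_0\in\fg$ and all $g$ in an open
subset of $G$.
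This is impossible because $\fg$ is simple.

\subsection{B\"acklund transformations}

{\it Proof of Theorem 2.6.}
Pull the transformation back to a standard covering $\cU=\cU_{S,N}$.
Then $\cU$ is also an irreducible covering of $\cE'$, so it is a quotient of a
primed standard covering $\cU'_{S',N'}$.
Adjoin to $\cU$ the solutions $\Psi'(w')\in G'$ of $D\Psi'=\Psi'A'$ at finitely
many distinct points $w'\notin S'$.
The result is irreducible, since it is a quotient of a larger primed standard
covering.

Do this first for a single $w'$.
By Theorem~2.2, $\Psi'$ is a function on some $\cU_{S_1,N_1}$.
Let $\fa$ be the kernel of $\fg_{S_1,N_1}\to\fg_{S,N}$.
For $r\in\fa$, the element $\varphi(r)=(\hat r\Psi')\Psi'^{-1}$ is constant,
and $\varphi:\fa\to\fg'$ is a homomorphism.
It is onto because the quotient map is a submersion.
Now $\fa$ modulo a nilpotent ideal is a sum of copies of $\fg$,
one for each point of $S_1\setminus S$.
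Since $\fg'$ is simple, $\varphi$ is evaluation at one point $w\notin S$
followed by an isomorphism $\varphi_0:\fg\to\fg'$.
The function $\chi=(\Ad\Psi')^{-1}\varphi_0\Ad\Psi(w)$ is killed by $\fa$.
So it is defined on $\cU$, and it satisfies the differential equation
\eref{dress}.

As before, infinitely many pairs $(w,w')$ give functions $\chi$ with a common
order and domain.
Let $\cA$ consist of the pairs $(Z,\zeta)$ for which there is
$\zeta'\in\Lambda'_\cO$ such that $Z\chi=\chi\ad\zeta-(\ad\zeta')\chi$
for all of them.
By Lemma~3.5, for each $a\in\fp$ there are $\zeta'_1,\zeta'_3\in\Lambda'_\cO$ with
\begin{equation}\label{chi}
\chi(P\gamma a)=\zeta_1'(\gamma'),\qquad
\chi(P\gamma^3a)=\zeta_3'(\gamma').
\end{equation}
Hence $\zeta_3'=\gamma^2\zeta_1'$.
Evaluated at one point of $\cU$, this shows that $\gamma^2$ is a rational
function of $\gamma'^2$.
So $w=\mu(w')$ for a rational function $\mu$, with finitely many exceptions.

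Regard $\chi$ as a map from $\fk\oplus\gamma\fp$ to $\fk'\oplus\gamma'\fp'$.
By \eref{chi} and $[\fp,\fp]=\fk$, its matrix is rational in $w'$.
Equation \eref{dress} and the homomorphism property are then rational identities
in $w'$, so they hold for all $w'$.
If $\mu$ did not have degree one, there would be two distinct points
$w_1',w_2'\notin S'$ with the same $w$ and with invertible values
$\chi_1,\chi_2$.
Then $\Ad\Psi'(w_1')\,\chi_1\chi_2^{-1}\Ad\Psi'(w_2')^{-1}$ would be a
nonconstant first integral, contrary to irreducibility.
So $\mu$ is a M\"obius transformation.

Now expand $\chi:\fg\to\fg'$ in powers of $\lambda=(w-x)^{1/2}$,
with leading term $\chi_n\lambda^n$.
In the $\rmd x$-component of \eref{dress}, the left side contains
$-\half n\chi_n\lambda^{n-2}$, while the right side is $O(\lambda^{n-1})$.
Hence $n=0$.
The coefficient $\chi_0$ is invertible because $\chi$ preserves the Killing forms.
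If $\mu^{-1}(x)$ were different from both $x'$ and $y'$, then $\gamma'$ would be
even in $\lambda$.
This would give $\chi(-\lambda)=\chi(\lambda)\theta$ and so $\theta=1$,
which is excluded.
The same argument applies at $w=y$.

Thus $x=\mu(x')$ and $y=\mu(y')$, up to interchange.
Consequently $\gamma'/\gamma$ is independent of $w$.
So $\chi$ is rational in $\gamma$, and $\chi(-\gamma)=\theta'\chi(\gamma)\theta$.
It is regular at $\gamma=0,\infty$, so by \eref{chi} its poles lie over $S$.
Finally, $\chi_0$ is an isomorphism with $\chi_0\theta=\theta'\chi_0$.
This completes the proof.

\section{Examples and Applications}
\label{examples}

{\it Vacuum gravity.}
Consider a vacuum metric with two commuting, orthogonally transitive Killing
vectors whose area function has non-null gradient.
Over the complex numbers it can be written as
\begin{equation}
\rmd s^2=\rme^{2\Gamma}\rmd x\,\rmd y
+\rho\,(VV^{\rm T})_{ab}\,\rmd\phi^a\rmd\phi^b,\qquad V\in SL_2 .
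\end{equation}
The Einstein equations reduce to \eref{field}, with $\Gamma$ a
constant-coefficient combination of $\sigma$ and $\ln\rho$ \cite{BZ,BM}.
The real forms include stationary axisymmetric fields, cylindrical waves,
colliding plane waves and Gowdy spacetimes.

Write $\Psi_\infty=(1+\psi/w+\cdots)V$.
Then
\begin{equation}\label{noether}
D\psi=\half\rho\,V(p\,\rmd x-q\,\rmd y)V^{-1}
\end{equation}
gives the three $SL_2$ Noether currents.
By Theorem~2.3 with $S=\{\infty\}$ and $N=1$, a local conservation law is a
combination of these currents plus $DF$, where $F$ may depend on $\sigma$.
As $\pd_\sigma F$ is a first integral, it is constant.
So there are exactly four local conservation laws, \eref{noether} and
\eref{sigma}.
Adjoining their potentials gives $\cU_{\{\infty\},2}$, and each repetition
doubles $N$.
The successive potential systems therefore have exactly
$6,12,24,\ldots$ new conservation laws.

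By Theorem~2.5, the symmetries that depend on these potentials are the
$\eta_{\epsilon,v}$ with polynomial $\epsilon$ and $v$.
The first nonlocal ones, for a constant $\epsilon_1\in\fg$, are
\begin{eqnarray}
\eta_{w\epsilon_1,0}
=-\left(V^{-1}([\epsilon_1,\psi]+\half(x+y)\epsilon_1)V\right)_\fp,\\
\eta_{0,w^2}=x^2p+y^2q-(V^{-1}\psi V)_\fp .
\end{eqnarray}

The local symmetries can be picked out as follows, for any $\fg$.
If $r=r_1/w$, then $\hat r\eta_{\epsilon,v}=\eta_{\epsilon',0}$,
where $\epsilon'$ is the polynomial part of $[\epsilon,r_1]/w+vr_1/w^2$.
For a local symmetry, $\epsilon'$ must vanish for every $r_1\in\fg$.
Taking the trace over $r_1$ gives $\deg v\leq1$, and then $\epsilon$ must be
constant.
This proves the following result.

{\bf Proposition 4.1}:
The local symmetries of \eref{field}, of any differential order, are spanned by
the action of $\fg$, the translation $p+q$ and the scaling $xp+yq$.

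All M\"obius transformations occur in Theorem~2.6.
Besides translation and scaling, one can take $w=w_0+1/w'$ and $V'=\Psi(w_0)$.
Then $\gamma'=\gamma/\gamma(w_0)$, and the linear system is unchanged.

{\it Gravity with matter and in higher dimensions.}
Many other theories reduce to \eref{field} \cite{BMG,JN}.
The complexified pair $(\fg,\fk)$ is $(\mathfrak{sl}_{n+2},\mathfrak{gl}_{n+1})$
for gravity coupled to $n$ Maxwell fields,
and $(\mathfrak{sl}_{d-2},\mathfrak{so}_{d-2})$ for vacuum gravity in $d$
dimensions with $d-2$ Killing vectors.
For the bosonic sectors of minimal five-dimensional supergravity and of maximal
supergravity it is $(\mathfrak{g}_2,\mathfrak{so}_4)$ and
$(\mathfrak{e}_8,\mathfrak{so}_{16})$.
In each case, Theorem~2.5 shows that the known loop-algebra and Virasoro
symmetries are the only ones.

Theorem~2.6 also rules out hidden equivalences between these theories,
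even when they have equally many fields.
For instance, gravity with three Maxwell fields and minimal five-dimensional
supergravity both reduce to eight scalar fields, but no B\"acklund
transformation connects the two reductions.

\section{Conclusion}
\label{conclude}

Hauser and Ernst \cite{HE} proved that the Geroch group acts transitively on the
stationary axisymmetric vacuum fields that are regular near a point of the axis,
and Cosgrove \cite{Cosgrove} related the known solution-generating methods to one
another.
Theorems~2.2, 2.3, 2.5 and~2.6 answer the complementary question of whether any
further potentials, symmetries or transformations exist.

The closest earlier classification is that of Igonin \cite{Igonin},
who described the coverings of arbitrary order for the Korteweg-de Vries and
Krichever-Novikov equations by Lie algebra actions and deduced nonexistence
results for B\"acklund transformations.
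This approach was developed further for evolution equations in \cite{IM}.
The finite-dimensionality step in Proposition~3.4 is a twisted version of
Igonin's result on subalgebras of finite codimension.
The use of a nilpotent loop group as coordinates on a jet space, in Lemma~3.1,
follows an idea of Feigin and Frenkel \cite{FF}.
The feature specific to gravity is that the branch points $w=x,y$ move with the
spacetime point.
This is the source of the obstruction in Lemma~3.1, and it explains why there is
no hierarchy of higher local conservation laws.

The results are local and analytic, and they concern finitely many nonlocal
variables at a time.
They make no claim about transformations defined by general Riemann-Hilbert
problems, which use a continuum of spectral values.
The corresponding classification for the self-dual Einstein and Yang-Mills
equations, raised in \cite{Anco}, involves four independent variables and is not
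settled by these methods.

\end{document}
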